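\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bfseries Index, nullity and Jacobi fields of minimal isometric
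immersions of round spheres\par}
\vspace{12pt}
\begin{minipage}{0.9\textwidth}\small
\hrule\vspace{5pt}
\noindent\textbf{Abstract}\quad
We compute the Morse index and normal nullity of the standard minimal immersion
of the round $m$-sphere by spherical harmonics of degree $k$, for all $m\ge3$ and
$k\ge2$. At this immersion, and at almost every point of the do Carmo--Wallach
moduli space, all normal Jacobi fields are integrable and all nearby minimal
immersions have constant curvature. Exceptions do occur: in each dimension
$m\ge3$, some minimal isometric immersions of the round sphere carry Jacobi
fields that are obstructed at second order.
\par\smallskip
\noindent\textbf{Keywords}\quad Morse index, normal nullity, standard minimal
immersion, do Carmo--Wallach moduli space, Jacobi fields
\par\smallskip
\noindent\textbf{MSC(2020)}\quad 53C42, 58E12, 58E20
\vspace{5pt}\hrule
\end{minipage}
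\end{center}

\section{Introduction}\label{sec:intro}

Round spheres are a classical source of minimal submanifolds of high
codimension. The components of a minimal isometric immersion of a round $S^m$
into a unit sphere are spherical harmonics of a single degree $k$
\cite{Takahashi}, and an orthonormal basis of these harmonics gives the
\emph{standard immersion} $F$. For $m=2$ there is no other example
\cite{Calabi}. Do Carmo--Wallach \cite{dCW} found that for $m\ge3$ the examples
of degree $k$ fill a compact convex body around $F$, which has positive
dimension exactly when $k\ge4$. For the dimension of this body see
\cite{Toth,Weingart}, and for immersions of space forms see \cite{DZ}.

The second variation of these immersions is much less understood. Following
Simons \cite{Simons}, one asks for the Morse index, for the normal nullity, and
whether each normal Jacobi field is \emph{integrable}, that is, the normal
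velocity of a family of minimal immersions. The last property controls the rate
of convergence to the corresponding minimal cone \cite{AllardAlmgren,AdamsSimon}.
Nagura \cite{Nagura} reduced the spectral problem for standard immersions to
finite-dimensional linear algebra and treated examples of low dimension.
For $m=2$, the index and nullity are known from Ejiri \cite{Ejiri} and
Ball--Madnick \cite{BM1}; see \cite{BM2} for bounds that hold without constant
curvature. Cui--Huang \cite{CuiHuang} and Chen--Huang--Yi \cite{CHY} answered all
three questions for homogeneous two-spheres in complex projective spaces and in
hyperquadrics. Non-integrable fields along non-full harmonic two-spheres were
found by Lemaire--Wood \cite{LemaireWood}.

For $m\ge3$ the case $k=2$ is elementary, since the Jacobi operator is then a
shifted Casimir operator. To our knowledge, the three questions have remained
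open for general $k$ in every dimension $m\ge3$. So has a related one. The theory
of do Carmo--Wallach sees only deformations that fix the induced metric, and it
does not say whether $F$ has minimal deformations of non-constant curvature.

We settle these questions here. The scheme is that of \cite{CHY}: split the index
form into finite matrices, compare each by completing squares with a matrix of
known spectrum, and obtain integrability by matching a parameter count with the
nullity. The comparison is a form of the relation between the second variations
of area and energy \cite{EjiriMicallef}. For $m\ge3$ it leaves a rank-one term in
two infinite families of modes, and the effect of this term depends on the size
of a terminating hypergeometric sum. The main new step is a pair of inequalities
for that sum, which we deduce from a first-order recurrence.

Let $d_l$ be the dimension of the space of spherical harmonics of degree $l$ on
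$S^m$, so that $F$ maps into $S^{d_k-1}$. We put
\[
 \delta_k=\sum_{j=1}^{k-1}d_{2j,2},\qquad
 d_{a,2}=\frac{(m+1)(a-1)(a+m)(2a+m-1)\,(a+m-3)!}{2(m-1)\,(m-3)!\,(a+1)!}.
\]

\begin{theorem}[Index and nullity]\label{thm:index}
Let $m\ge3$ and $k\ge2$. The standard immersion $F:S^m\to S^{d_k-1}$ has
\begin{equation}\label{eq:main}
 \Ind F=d_k\sum_{l<k}d_l+\delta_k-(m+1),\qquad
 \Nul F=d_k^2-\binom{m+2k}{m}-\delta_k-\binom{m+1}{2}.
\end{equation}
\end{theorem}

\begin{table}[H]
\centering
\caption{The first values of \eqref{eq:main}. Here $\cB$ is the interior of the
do Carmo--Wallach body.}\label{tab:values}
\smallskip
\begin{tabular}{@{}cccrrr@{}}
\toprule
$m$ & $k$ & Target & $\dim\cB$ & $\Ind F$ & $\Nul F$\\
\midrule
3&2&$S^{8}$&0&51&30\\
3&3&$S^{15}$&0&272&114\\
3&4&$S^{24}$&18&888&312\\
3&5&$S^{35}$&84&2272&708\\
\midrule
4&2&$S^{13}$&0&114&81\\
4&3&$S^{29}$&0&850&425\\
4&4&$S^{54}$&165&3625&1640\\
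\bottomrule
\end{tabular}
\end{table}

The points of $\cB$ are symmetric matrices $C$. The corresponding immersions are
$F_C=(I+C)^{1/2}F$; see Theorem~\ref{thm:dCW}. Our second theorem says that near
$F$, and near almost every $F_C$, this construction already produces all minimal
immersions.

\begin{theorem}[Integrability and local uniqueness]\label{thm:integrable}
Let $m\ge3$ and $k\ge2$. There is a closed real-analytic subset
$\Sigma\subset\cB$ of measure zero, with $0\notin\Sigma$, such that the following
hold for each $f=F_C$ with $C\in\cB\setminus\Sigma$.
\begin{enumerate}
\item[\textup{(i)}] $\Nul f=\Nul F$, and every normal Jacobi field of $f$ is the
normal velocity of a smooth family of minimal isometric immersions.
\item[\textup{(ii)}] Every minimal immersion $S^m\to S^{d_k-1}$ sufficiently
$C^3$-close to $f$ agrees, after a reparametrization and a rotation, with some
$F_{C'}$. In particular it has constant curvature.
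\end{enumerate}
\end{theorem}

The exceptional set cannot be removed from part (i).

\begin{theorem}[Obstructed Jacobi fields]\label{thm:obstructed}
Let $m=3$ and $k\ge4$, or let $m\ge4$ and let $k$ be sufficiently large in terms
of $m$. There is $C\in\cB$ such that $F_C$ has a non-integrable normal Jacobi
field. For fixed $m$, one can choose $C$ of operator norm $O(k^{-2})$.
\end{theorem}

Thus on $S^3$ non-integrable fields appear in precisely the degrees in which the
body is not a point. We do not treat the boundary of the body.

Section~\ref{sec:setup} collects the facts about spherical harmonics that we use.
Section~\ref{sec:index} reduces the index form to matrices and proves
Theorem~\ref{thm:index}. Theorems~\ref{thm:integrable} and~\ref{thm:obstructed}
are proved in Section~\ref{sec:integrability}. The inertia of the matrices is
determined in Appendix~\ref{app:inertia}.

\section{Minimal isometric immersions of round spheres}\label{sec:setup}

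From now on $m\ge3$ and $k\ge2$. Let $g$ be the metric of the unit sphere
$S^m\subset\R^{m+1}$ and $\Delta\ge0$ its Laplacian. Integrals are taken with the
invariant probability measure. We write $\langle\cdot,\cdot\rangle$ for pointwise
products and $(\cdot,\cdot)$, $\|\cdot\|$ for $L^2$ products and norms. The
spherical harmonics of degree $l$ form the eigenspace $\cH_l$ of $\Delta$, with
eigenvalue $\lambda_l=l(l+m-1)$. We abbreviate
\[
 H=\cH_k,\qquad d=d_k,\qquad\lambda=\lambda_k,\qquad\kappa=2k+m-1,
 \qquad\text{so that}\quad\kappa^2=4\lambda+(m-1)^2 .
\]
The standard immersion $F:S^m\to H$ is defined by
$\langle F(x),u\rangle=d^{-1/2}u(x)$ for $u\in H$. It is
$\mathrm O(m+1)$-equivariant and satisfies
\begin{equation}\label{eq:F}
 |F|=1,\qquad\langle\dd F,\dd F\rangle=\frac\lambda m\,g,\qquad\Delta F=\lambda F .
\end{equation}
We extend $F$ to $\R^{m+1}$ as a harmonic homogeneous polynomial map. As a
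function of $y\in S^m$, the vector $F(x)$ is then a constant multiple of
$|x|^kC_k^{(m-1)/2}(x\cdot y/|x|)$, where the Gegenbauer polynomials are given by
\begin{equation}\label{eq:gegenbauer}
 \sum_{N\ge0}|x|^NC_N^\mu\Bigl(\frac{x\cdot y}{|x|}\Bigr)t^N
 =(1-2t\,x\cdot y+t^2\,x\cdot x)^{-\mu}.
\end{equation}

Let $\cM$ be the space of symmetric endomorphisms $C$ of $H$ with
$\langle CF,F\rangle=0$ and $\langle C\,\dd F,\dd F\rangle=0$, and let
$\cB=\{C\in\cM:I+C>0\}$. If $C\in\cM$ and $I+C\ge0$, then $F_C=(I+C)^{1/2}F$ also
satisfies \eqref{eq:F}, so it is a minimal isometric immersion \cite{Takahashi}.

\begin{theorem}[Do Carmo--Wallach \cite{dCW}]\label{thm:dCW}
Every linearly full minimal isometric immersion of $(S^m,\frac\lambda m g)$ into
a unit sphere is congruent to $F_C$, regarded as a map into the span of its
image, for a unique $C\in\cM$ with $I+C\ge0$.
\end{theorem}

For $a\ge b\ge0$, let $V_{a,b}$ be the irreducible real $\mathrm O(m+1)$-module
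whose Young diagram has rows $a$ and $b$, and let $d_{a,b}$ be its dimension. It
is absolutely irreducible, $-I$ acts on it by $(-1)^{a+b}$, and $V_{a,0}=\cH_a$.
The numbers $d_{a,2}$ are those of the introduction. The branching rule from
$\mathrm O(m+1)$ to $\mathrm O(m)$ and Frobenius reciprocity \cite{GW} give two
facts.
\begin{enumerate}
\item[(B1)] The sections of the bundle $\Sym^j_0$ of trace-free symmetric
$j$-tensors on $S^m$ decompose into the modules $V_{a,b}$ with $b\le j\le a$,
each occurring once.
\item[(B2)] The homogeneous bundle $S^m\times H$ is isomorphic to
$\bigoplus_{j=0}^k\Sym^j_0$.
\end{enumerate}
In (B2), the summand $j=0$ is spanned by $F$, the summand $j=1$ is the tangent
bundle of $F$, and the rest is its normal bundle.

To write down highest weight vectors, we use the complex functions and vector
fields
\[
 z_1=x_1+\mathrm ix_2,\quad z_2=x_3+\mathrm ix_4,\qquad
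 \partial_j=2\frac{\partial}{\partial\bar z_j},\qquad
 R=z_1\partial_2-z_2\partial_1 .
\]
Both $z_1$ and $\partial_1$ are highest weight vectors of weight $(1,0)$. The
field $R$ is a complex Killing field of highest weight $(1,1)$. It commutes with
$z_1$ and $\partial_1$, and $g(R,R)=0$ for the bilinear extension of $g$.
Consequently $\nabla_RR=0$.

\section{Morse index and nullity}\label{sec:index}

Section~\ref{sec:modes} expresses the second variation through the operator
$L=\Delta-\lambda$ and computes $L$ on each mode. Section~\ref{sec:matrices}
compares the index form with $L$ and proves Theorem~\ref{thm:index}.

\subsection{Index form and mode decomposition}\label{sec:modes}

Let $f=F_C$ with $C\in\cB$. For $W:S^m\to H$ put
\[
 q(W)=(LW,W),\qquad s(W)=\frac m\lambda\operatorname{sym}\langle\dd f,\dd W\rangle,
\]
and let $s_0$ be the trace-free part of $s$. If $\langle W,f\rangle=0$, the metric
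induced by $(f+tW)/|f+tW|$ is
\[
 \frac\lambda m\Bigl\{g+2ts+t^2\Bigl(\frac m\lambda\langle\dd W,\dd W\rangle
 -|W|^2g\Bigr)\Bigr\}+O(t^3).
\]
The second derivative of $\det(I+2ts+t^2B)^{1/2}$ at $t=0$ is
$\tr B+(\tr s)^2-2|s|^2$. Hence the Hessian of the volume at $f$ is, up to a
positive factor independent of $C$,
\begin{equation}\label{eq:Q}
 Q(W)=q(W)+\frac{(m-2)\lambda}{m^2}\|\tr s\|^2-\frac{2\lambda}m\|s_0\|^2 .
\end{equation}
A tangential field $W=\dd f(\xi)$ lies in the kernel of $Q$, and has
$s=\frac12\mathcal L_\xi g$. A normal field has
$s=-\frac m\lambda\langle W,\nabla^2f\rangle$ and $\tr s=0$, so
\begin{equation}\label{eq:Qnormal}
 Q(W)=q(W)-\frac{2m}\lambda\bigl\|\langle W,\nabla^2f\rangle\bigr\|^2 .
\end{equation}
The index and nullity of $f$ are those of \eqref{eq:Qnormal}. We write $J_f$ for
the associated operator on normal fields.

For the rest of this section $f=F$. We complexify, and extend all quadratic forms
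to Hermitian forms. Let $E_{a,b}$ be the space of highest weight vectors of weight
$(a,b,0,\dots,0)$ in $C^\infty(S^m,H\otimes\C)$. We call it the \emph{mode}
$(a,b)$. By (B1) and (B2), only the modules $V_{a,b}$ with $b\le\min\{a,k\}$ occur
in $C^\infty(S^m,H)$, and
\[
 \dim E_{a,b}=\min\{a,k\}-b+1 .
\]
Let $L_{a,b}$ be the restriction of $q$ to $E_{a,b}$, and let $Q_{a,b}$ be the
restriction of $Q$ to the normal fields in $E_{a,b}$. Denote the negative index
and the nullity of a Hermitian form by $\nu_-$ and $\nu_0$. By Schur's lemma,
\begin{equation}\label{eq:counts}
 \Ind F=\sum_{a,b}d_{a,b}\,\nu_-(Q_{a,b}),\qquad
 \Nul F=\sum_{a,b}d_{a,b}\,\nu_0(Q_{a,b}).
\end{equation}

For a fixed mode we set
\[
 n=a-b,\qquad N=k-b,\qquad\mu=b+\frac{m-1}2,\qquad
 \tau_i=(n-2i)(n-2i+\kappa).
\]
Note that $\kappa=2N+2\mu$. We write $(x)_i$ and $x^{\underline i}$ for rising and
falling factorials.

\begin{lemma}\label{lem:basis}
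The fields $w_i=z_1^{n-i}\partial_1^iR^bF$, $0\le i\le\min\{n,N\}$, form a basis
of $E_{a,b}$, and
\begin{equation}\label{eq:bidiagonal}
 Lw_i=\tau_iw_i-2(n-i)w_{i+1},\qquad
 (w_i,w_0)=\frac{2^i(\mu)_iN^{\underline i}}{(2\mu)_i}\,\|w_0\|^2 .
\end{equation}
The term $w_{i+1}$ is absent for the last value of $i$.
\end{lemma}

\begin{proof}
Since $F$ is invariant, each $w_i$ lies in $E_{a,b}$. Put
\[
 D(x,y)=z_1(x)z_2(y)-z_2(x)z_1(y),\qquad
 \zeta(x,y)=|x|^NC_N^\mu(x\cdot y/|x|).
\]
We have $R|x|=0$, $R(x\cdot y)=D$ and $RD=\partial_1D=0$. Also
$(C_k^\nu)'=2\nu C_{k-1}^{\nu+1}$. Therefore, with a constant $c\ne0$ independent
of $i$,
\begin{equation}\label{eq:wi}
 w_i(x)(y)=c\,D(x,y)^b\,z_1(x)^{n-i}\,\partial_1^i\zeta(x,y).
\end{equation}
In particular $\partial_1^{N+1}R^bF=0$.

Let $\epsilon=(1,\mathrm i,0,\dots,0)$, so that $\partial_1$ is the derivative in
the direction $\epsilon$. At $x=y+\tau\epsilon$, with $\theta=\tau z_1(y)$, we have
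$x\cdot y=1+\theta$ and $x\cdot x=1+2\theta$. The right side of
\eqref{eq:gegenbauer} becomes $(1-t)^{-2\mu}\bigl(1-\frac{2t\theta}{1-t}\bigr)^{-\mu}$.
Differentiating $i$ times in $\tau$ and taking the coefficient of $t^N$ gives
\begin{equation}\label{eq:diagonal}
 \partial_1^i\zeta\big|_{x=y}
 =\frac{2^i(\mu)_iN^{\underline i}}{(2\mu)_i}\,z_1^i\,\zeta\big|_{x=y},
 \qquad\zeta\big|_{x=y}=\frac{(2\mu)_N}{N!}.
\end{equation}
For $u\in H\otimes\C$ we have
$\langle u,R^bF(x)\rangle=d^{-1/2}(\bar R^bu)(x)$. Take $u=w_i(x)$. Since
$D(x,x)=0$, all $b$ derivatives must fall on the factor $D^b$ in \eqref{eq:wi}.
Thus \eqref{eq:diagonal} gives the second identity in \eqref{eq:bidiagonal}, even
pointwise.

The map $\partial_1^iR^bF$ is a harmonic polynomial, and it is nonzero for
$i\le N$ by \eqref{eq:wi} and \eqref{eq:diagonal}. Hence $w_i$ is homogeneous of
degree $l_i=k+n-2i$, and its Euclidean Laplacian is $2(n-i)w_{i+1}$. Since
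$\lambda_{l_i}-\lambda=\tau_i$, the first identity follows.

Finally, a nonzero harmonic polynomial is not divisible by the irreducible
polynomial $x\cdot x$, so neither is $w_i$. Therefore $w_i$ has a nonzero
component in $\cH_{l_i}\otimes H$ and none of higher degree. The $w_i$ are thus
independent, and their number equals $\dim E_{a,b}$.
\end{proof}

By the lemma, $L$ has the simple eigenvalues $\tau_i$ on $E_{a,b}$, and $\tau_i$
has the sign of $n-2i$. The unit vector $e=w_0/\|w_0\|$ is cyclic, so it is
orthogonal to no eigenvector. We call the mode \emph{resonant} if $L_{a,b}$ is
singular. This happens exactly when $n$ is even and $n\le2N$. For the other modes
we solve the triangular system $LW=w_0$ and obtain
\begin{equation}\label{eq:G}
 G(n):=(L^{-1}e,e)=\sum_{i=0}^Nt_i(n),\qquad
 t_i(n)=\frac{4^i(\mu)_i\,n^{\underline i}N^{\underline i}}
 {(2\mu)_i\,\tau_0\tau_1\cdots\tau_i}.
\end{equation}
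In every mode, \eqref{eq:bidiagonal} also gives
\begin{equation}\label{eq:Lee}
 (Le,e)=\tau_0-2nN=n(n+2\mu),
\end{equation}
which equals $\lambda_a$ when $b=0$.

\subsection{Jacobi matrices, index and nullity}\label{sec:matrices}

By (B1) and (B2), the modes with $a\le1$ contain no normal fields. For the
remaining ones we put
\[
 \sigma=\frac{4(\lambda-m)}{m+2},\qquad\rho=\lambda_a+\frac{4\lambda}{m-2}.
\]
We write $\simeq$ for congruence and $ee^*$ for the form $|(W,e)|^2$.

\begin{proposition}[Jacobi matrices]\label{prop:matrices}
For $a\ge2$,
\[
\begin{aligned}
 Q_{a,b}&=L_{a,b}\quad(b\ge3),&
 Q_{a,2}&=L_{a,2}-\sigma\,ee^*,\\
 Q_{a,1}\oplus(1)&\simeq L_{a,1},&\qquad
 Q_{a,0}\oplus(1)\oplus(-1)&\simeq L_{a,0}-\rho\,ee^* .
\end{aligned}
\]
\end{proposition}

\begin{proof}
The maps sending $W$ to $\langle W,F\rangle$, $\langle W,\dd F\rangle$, $\tr s$ and
$s_0$ are equivariant. By (B1) they all vanish on $E_{a,b}$ for $b\ge3$, which
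gives the first formula.

Let $b=2$. All fields in the mode are normal. Bochner's formula gives
$|\nabla^2F|^2=\lambda^2-(m-1)\lambda$, so the trace-free part of $\nabla^2F$ has
squared norm $(m-1)\lambda(\lambda-m)/m$. The fibre of $\Sym_0^2$ is irreducible
of dimension $(m-1)(m+2)/2$. Hence
\begin{equation}\label{eq:II}
 |\nabla^2F(h)|^2=\frac{2\lambda(\lambda-m)}{m(m+2)}|h|^2
 =\frac{\lambda\sigma}{2m}|h|^2\qquad(h\in\Sym^2_0).
\end{equation}
The field $w_0=\nabla^2F(z_1^nR\otimes R)$ is a section of the subbundle
$\nabla^2F(\Sym_0^2)$. By (B1), the projection of $W\in E_{a,2}$ to this subbundle
is $(W,e)e$. Now \eqref{eq:Qnormal} and \eqref{eq:II} give the second formula.

Let $b\le1$, and let $E'=\{W\in E_{a,b}:\langle W,F\rangle=0\}$. By (B1), $E'$ is
the sum of its normal fields and one tangential line $\C\,\dd F(\xi)$, and
$s_0$ maps $E'$ into a line. The conformal Killing fields form
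$V_{1,0}\oplus V_{1,1}$ and $a\ge2$, so $s_0(\dd F(\xi))\ne0$. Therefore
\[
 E'=\ker s_0\oplus\C\,\dd F(\xi).
\]
Since $\dd F(\xi)\in\ker Q$, this splitting is orthogonal for the form
$Q'=Q+\frac{2\lambda}m\|s_0\|^2$, and $Q'$ is positive on the second summand. On
the first summand $Q'=Q$, and the normal projection identifies this form with
$Q_{a,b}$. Thus
\[
 Q'\simeq Q_{a,b}\oplus(1).
\]
If $b=1$, then $E'=E_{a,1}$ and $\tr s=0$, so $Q'=L_{a,1}$ by \eqref{eq:Q}.

If $b=0$, then $w_0=z_1^aF$ and $E'=e^\perp$. Applying $\Delta$ to
$\langle W,F\rangle=0$ gives $\tr s=\frac m{2\lambda}\langle LW,F\rangle$. Hence
\[
 Q'(W)=q(W)+\frac{m-2}{4\lambda}|(LW,e)|^2 .
\]
For $W\in e^\perp$ and $t\in\C$, we use \eqref{eq:Lee} and complete the square:
\[
 q(W+te)-\rho|t|^2
 =Q'(W)-\frac{4\lambda}{m-2}\Bigl|t-\frac{m-2}{4\lambda}(LW,e)\Bigr|^2 .
\]
This proves the last formula.
\end{proof}

The effect of the two rank-one terms is determined in Appendix~\ref{app:inertia}.

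\begin{proposition}[Inertia]\label{prop:inertia}
Let $a\ge2$. Then $\nu_-(Q_{a,b})=\nu_-(L_{a,b})$, except in the resonant modes
with $b=2$, where $\nu_-(Q_{a,2})=\nu_-(L_{a,2})+1$. Moreover
$\nu_0(Q_{a,b})=1$ in the resonant modes with $b\notin\{0,2\}$, and
$\nu_0(Q_{a,b})=0$ in all other modes.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
On $C^\infty(S^m,H)$, the negative space of $L$ is
$\bigoplus_{l<k}\cH_l\otimes H$ and the kernel is $H\otimes H$. Therefore
\[
 \sum_{a,b}d_{a,b}\,\nu_-(L_{a,b})=d\sum_{l<k}d_l,\qquad
 \sum_{\text{resonant}}d_{a,b}=d^2 .
\]
Among the modes with $a\le1$, only $(1,0)$ has a negative eigenvalue, and it
contributes $d_{1,0}=m+1$ to the first sum. The resonant modes with $b=2$ are
$(2j,2)$ for $1\le j\le k-1$, of total dimension $\delta_k$. With
\eqref{eq:counts} and Proposition~\ref{prop:inertia}, this gives the index.

For the nullity we remove from the second sum the modes $(2j,2)$, the mode
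$(1,1)$, and the modes $(2j,0)$ with $0\le j\le k$. Their total dimensions are
$\delta_k$, $\binom{m+1}2$ and $\sum_{j\le k}d_{2j}=\binom{m+2k}m$.
\end{proof}

For example, when $k=2$ the negative modes are $(2,0)$, $(3,0)$, $(2,1)$ and
$(2,2)$, and the only null mode is $(3,1)$. On $S^3$ this gives
$\Ind F=9+16+16+10=51$ and $\Nul F=30$.

\begin{remark}
For even $k$, the map $F$ descends to $\R P^m$, whose variations are the modes
with $n$ even. The nullity is unchanged, and the index is
$d\sum_{l<k,\ l\text{ even}}d_l+\delta_k$.
\end{remark}

\begin{remark}
The Hessian of the energy of the harmonic map $F$ is the restriction of $q$ to
$\{\langle W,F\rangle=0\}$. In the modes with $b=0$, the restriction to $e^\perp$
is nondegenerate and has the same negative index as $L_{a,0}$. In the resonant
case this holds because $e^\perp$ is a complement of the kernel. In the other case
it holds because $G(a)>0$, by \eqref{eq:G1} and Lemma~\ref{lem:bounds}. Hence the
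energy index of $F$ is $d\sum_{l<k}d_l$ and its energy nullity is
$d^2-\binom{m+2k}m$. The index attains the bound obtained by dropping the
constraint, which Karpukhin \cite{Karpukhin} used for surfaces.
\end{remark}

\section{Integrability of normal Jacobi fields}\label{sec:integrability}

We prove Theorem~\ref{thm:integrable} in Section~\ref{sec:generic} and
Theorem~\ref{thm:obstructed} in Section~\ref{sec:obstructed}. The following
parameter count is modelled on \cite[Section~4]{CHY}. Let
\[
 \mathcal A=\{A\in\mathrm{GL}(H):A^tA-I\in\cM\}.
\]
This is a manifold, because $A\mapsto A^tA$ is a submersion into the symmetric
matrices. For $A\in\mathcal A$, the map $AF$ is a rotation of some $F_C$ with
$C\in\cB$.

\begin{lemma}\label{lem:count}
Let $f=F_C$ with $C\in\cB$, and let $A=(I+C)^{1/2}$. The map
$T_A\mathcal A\to\ker J_f$, $B\mapsto(BF)^\perp$, has rank at least $\Nul F$. In
particular $\Nul f\ge\Nul F$, and if equality holds the map is onto.
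\end{lemma}

\begin{proof}
We first estimate $\dim\mathcal A$ at $A=I$. The map $B\mapsto W=BF$ identifies
$\operatorname{End}H$ with $\ker L$. It identifies $T_I\mathcal A$ with the
subspace on which $\langle W,F\rangle=0$ and $s(W)=0$.

By (B1), these equations hold automatically in the modes with $b\ge3$ and in the
mode $(1,1)$. They also hold for $W\in\ker L$ in a mode $(a,1)$ with $a\ge2$.
Indeed, there $\langle W,F\rangle=\tr s=0$, and the tangential field $w_0$
satisfies
\[
 0=(LW,w_0)=\frac{2\lambda}m\bigl(s_0(W),s_0(w_0)\bigr).
\]
Since $s_0$ maps the mode onto the line spanned by $s_0(w_0)\ne0$, we get
$s_0(W)=0$. Only the resonant modes with $b\in\{0,2\}$ can therefore impose
conditions, and Theorem~\ref{thm:index} gives
\[
 \dim\mathcal A\ge d^2-\binom{m+2k}m-\delta_k=\Nul F+\binom{m+1}2 .
\]

Now let $A$ be as in the statement and $B\in T_A\mathcal A$. The field $BF$ is the
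velocity of a family of minimal immersions with constant induced metric, so its
normal part is a Jacobi field. If that part vanishes, then $BF=\dd f(\xi)$ for a
Killing field $\xi$, and $\xi$ determines $B$. The kernel of the map thus has
dimension at most $\binom{m+1}2$.
\end{proof}

At $C=0$ the lemma forces $\dim\mathcal A=\Nul F+\binom{m+1}2$. Since
$\dim\mathcal A=\binom d2+\dim\cM$, this recovers the dimension formula of
\cite{Toth}.

\subsection{The standard immersion and the generic immersion}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
Let $\Sigma=\{C\in\cB:\Nul F_C>\Nul F\}$, so that $0\notin\Sigma$. Let $P_C$ be
the pointwise orthogonal projection of $H$ onto the span of $F_C$ and $\dd F_C$.
The operator
\[
 (I-P_C)J_{F_C}(I-P_C)+P_C(\Delta+1)P_C
\]
on $C^\infty(S^m,H)$ is elliptic and self-adjoint, has kernel $\ker J_{F_C}$, and
depends real-analytically on $C$. Near each point of $\cB$, a Lyapunov--Schmidt
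reduction identifies its kernel with that of a finite matrix analytic in $C$.
Hence $\Sigma$ is locally the zero set of a family of minors. As $\cB$ is
connected and $\Sigma\ne\cB$, the set $\Sigma$ has measure zero.

Let $f=F_C$ with $C\notin\Sigma$. By Lemma~\ref{lem:count}, $\Nul f=\Nul F$ and
$T_A\mathcal A\to\ker J_f$ is onto. So there is a smooth map $v\mapsto A(v)$ from
a neighbourhood of $0$ in $\ker J_f$ to $\mathcal A$ with
\[
 A(0)F=f,\qquad\bigl(\partial_t|_{0}\,A(tv)F\bigr)^\perp=v .
\]
This proves (i).

Every immersion $C^3$-close to $f$ can be reparametrized as $(f+W)/|f+W|$, with
$W$ normal and small in $C^{2,\alpha}$. Let $\mathcal E(W)$ be the
Euler--Lagrange operator of the volume in these coordinates, and let $\Pi$ be the
$L^2$ projection onto $\ker J_f$. The map
\[
 W\longmapsto\bigl(\Pi W,\,(I-\Pi)\mathcal E(W)\bigr)
\]
has invertible differential at $0$, from $C^{2,\alpha}$ to
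$\ker J_f\oplus(C^{0,\alpha}\cap(\ker J_f)^\perp)$. A small solution of
$\mathcal E(W)=0$ is therefore determined by $\Pi W$. The immersions $A(v)F$ give
solutions $W(v)$, and $v\mapsto\Pi W(v)$ has differential the identity at $0$.
Its image contains a neighbourhood of $0$, so these are all the small solutions.
This proves (ii).
\end{proof}

\subsection{Obstructed Jacobi fields}\label{sec:obstructed}

We move along a segment in $\cB$ until a new Jacobi field appears, and then show
that this field is obstructed.

\medskip\noindent\textit{The segment.}
Let $\mathrm U(2)$ act on $(z_1,z_2)$ and fix the other coordinates. Put
\[
 X=\sum_{j=1}^2\Bigl(z_j\frac\partial{\partial z_j}
 -\bar z_j\frac\partial{\partial\bar z_j}\Bigr).
\]
The fields $X,R,\bar R$ span a copy of $\mathfrak{sl}_2$ with $[X,R]=2R$. Under
it, $H\otimes\C$ is a sum of irreducible modules of highest weights $p\le k$. On
such a module the Casimir operator is $\Lambda=p(p+2)$, and $X$ has the
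eigenvalues $j=-p,-p+2,\dots,p$. A unit eigenvector $u$ satisfies
\begin{equation}\label{eq:R2}
 \|R^2u\|^2=\bigl(\Lambda-j(j+2)\bigr)\bigl(\Lambda-(j+2)(j+4)\bigr)
 =j^4+8j^3+\cdots .
\end{equation}
Consider the operator
\[
 Y=X^4-\frac{6\Lambda-20}7X^2+\frac{3\Lambda(\Lambda-8)}{35}.
\]
This is the usual zonal tensor operator of rank four, a multiple of
$(\operatorname{ad}\bar R)^4R^4$. On each irreducible module, its eigenvalue
$Y(j)$ is the monic discrete Chebyshev polynomial of degree four on the set of
weights. Thus $Y(j)$ is even, is orthogonal to the polynomials of lower degree,
vanishes on the weights if $p\le3$, and has mean square
\begin{equation}\label{eq:Ynorm}
 \frac1{p+1}\sum_jY(j)^2
 =\frac{64}{11025}\Lambda(\Lambda-3)(\Lambda-8)(\Lambda-15).
\end{equation}
The operator $Y$ is real, symmetric and commutes with $\mathrm U(2)$. It lies in
the $\mathrm O(m+1)$-module generated by $R^4$, which has type $V_{4,4}$. Hence
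$Y\in\cM$ by (B1). We set
\[
 t_1=\frac{2(m+2)\lambda d}{25\tr Y^2},\qquad f_t=F_{tY}\quad(0\le t\le t_1).
\]

We check that $I+t_1Y>0$ under the hypotheses of Theorem~\ref{thm:obstructed}.
Let $m=3$. Then $p=k$ and $\Lambda=\lambda$ on every summand. If $k=4$, the
eigenvalues of $t_1Y$ are $\frac18(1,-4,6,-4,1)$. If $k\ge5$, then $\Lambda\ge35$,
and \eqref{eq:Ynorm} exceeds $\Lambda^4/500$, so $t_1<200/\Lambda^3<10/\Lambda^2$.
Minimizing over $j^2\in\R$ gives
\[
 Y(j)\ge-\frac{24\Lambda^2-132\Lambda+500}{245}>-\frac{\Lambda^2}{10},
\]
and the claim follows.

For $m\ge4$, the space $\cH_p(S^3)$ occurs in $H$ with multiplicity
$\binom{k-p+m-4}{m-4}$, and it consists of $p+1$ modules of highest weight $p$.
Since $d=O(k^{m-1})$, the summands with $p\ge k/2$ make up a proportion of $d$
that is bounded below as $k\to\infty$. Hence, for every fixed $m\ge3$ and large
$k$, \eqref{eq:Ynorm} gives $\tr Y^2\ge c_mk^8d$ with $c_m>0$. The operator norm of
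$Y$ is $O(k^4)$, so that of $t_1Y$ is $O(k^{-2})$. In particular $I+t_1Y>0$ for
large $k$.

\medskip\noindent\textit{An operator on symmetric tensors.}
Let $U$ be the representation of $\mathrm U(2)$ of highest weight $(3,2)$, where
the span of $z_1,z_2$ has highest weight $(1,0)$. The highest weights occurring in
functions on $S^m$ have second entry at most $0$. Those occurring in one-forms
therefore have second entry at most $1$. So $U$ and $\bar U$ occur in neither.

Let $\mathcal T$ be the space of real symmetric $2$-tensors of class $L^2$ that
have $\mathrm U(2)$-type $U\oplus\bar U$ and are odd under the antipodal map. They
are trace-free, and by (B1) they involve only the modules $V_{a,2}$ with $a$ odd.
For $h\in\mathcal T$ put $v_t(h)=\nabla^2f_t(h)$. The components of $v_t(h)$ involve
only harmonics of degree $l\not\equiv k\pmod2$, on which $L$ is invertible.
Each $f_t$ is $\mathrm U(2)$-equivariant, so every field of type $U\oplus\bar U$ is
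normal to every $f_t$.

We define a compact self-adjoint operator $\Psi_t$ on $\mathcal T$ by
\[
 \Psi_th=\frac{2m}\lambda\bigl\langle L^{-1}v_t(h),\nabla^2f_t\bigr\rangle .
\]
Its quadratic form is
\begin{equation}\label{eq:Psi}
 (\Psi_th,h)=\frac{2m}\lambda\bigl(L^{-1}v_t(h),v_t(h)\bigr)
 =\frac{2m}\lambda\bigl((I+tY)L^{-1}v_0(h),v_0(h)\bigr),
\end{equation}
which is affine in $t$. By \eqref{eq:II}, $\Psi_0$ acts on the part of type
$V_{a,2}$ as the scalar $\sigma G(a-2)$. Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:Psi0}
 \Psi_0\le1-\frac{m(m+2)}{\kappa^2-1},
\end{equation}
with equality on the part of type $V_{3,2}$.

\begin{lemma}\label{lem:crossing}
There is $t_*\in(0,t_1]$ such that $1$ is an eigenvalue of $\Psi_{t_*}$.
\end{lemma}

\begin{proof}
The tensors $h_i=z_iR\otimes R$, $i=1,2$, lie in $\mathcal T\otimes\C$ and have
type $V_{3,2}$. We have $v_0(h_i)=z_iR^2F$. With $\beta=|z_1|^2+|z_2|^2\le1$, we
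have $|R|^2=2\beta$, so $\sum_i\|h_i\|^2\le4$.

Let $w\in H\otimes\C$. The one-form $w\,\dd\bar w-\bar w\,\dd w$ is coclosed.
Moreover $\sum_i|\dd z_i|^2=4-\beta$ and
$\sum_i(z_i\nabla\bar z_i-\bar z_i\nabla z_i)=2X$. Integration by parts therefore
gives
\[
 \sum_i\bigl(L(z_iw),z_iw\bigr)=\int(4-\beta)|w|^2+2(Xw,w).
\]
The function $z_iw$ lies in $\cH_{k+1}\oplus\cH_{k-1}$, where $L$ has the
eigenvalues $1\pm\kappa$. There $L^{-1}=(L-2)/(\kappa^2-1)$, and so
\[
 (\kappa^2-1)\sum_i\bigl(L^{-1}(z_iw),z_iw\bigr)=\int(4-3\beta)|w|^2+2(Xw,w).
\]
The integral defines a Hermitian operator on $H\otimes\C$ that commutes with
$\mathfrak{sl}_2$. We choose the irreducible summands so that it acts on each as a
scalar $\theta$; then $\theta\ge1$.

Take $w=R^2u$, where $u$ is a unit vector of weight $j$ in such a summand. By
\eqref{eq:R2}, the right side equals
\[
 (\theta+2j+8)\|R^2u\|^2=2j^5+(\theta+24)j^4+\cdots .
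\]
Multiply by $Y(j)$ and sum over $j$. Only the quartic term survives, and it gives
$(\theta+24)\sum_jY(j)^2$. Summing over all summands and using \eqref{eq:Psi}, we
find
\[
 \sum_i\bigl((\Psi_{t_1}-\Psi_0)h_i,h_i\bigr)
 \ge\frac{2mt_1}{\lambda d}\cdot\frac{25\tr Y^2}{\kappa^2-1}
 =\frac{4m(m+2)}{\kappa^2-1}.
\]
By the equality case of \eqref{eq:Psi0}, it follows that
$\sum_i(\Psi_{t_1}h_i,h_i)\ge\sum_i\|h_i\|^2$. The top of the spectrum of
$\Psi_t$ is thus less than $1$ at $t=0$ and at least $1$ at $t=t_1$. It depends
continuously on $t$, and $\Psi_t$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructed}]
Let $\Psi_{t_*}h=h$ with $h\ne0$; the tensor $h$ is smooth by elliptic regularity.
Put
\[
 C=t_*Y,\qquad f=f_{t_*},\qquad v_t=v_t(h),\qquad
 W=\frac{2m}\lambda L^{-1}v_{t_*}.
\]
The field $W$ is normal to every $f_t$, and $\langle W,\nabla^2f\rangle=h$. Hence
$LW=\frac{2m}\lambda\nabla^2f(h)$, and \eqref{eq:Qnormal} shows that $W$ is a
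nonzero Jacobi field of $f$.

Let $Q_t$ be the form \eqref{eq:Qnormal} of $f_t$, and let a dot denote the
derivative at $t_*$. Then
\[
 \dot Q(W)=-\frac{4m}\lambda(W,\dot v)=-\frac{2m}\lambda(\dot\Psi h,h).
\]
The function $(\Psi_th,h)$ is affine in $t$. It is less than $\|h\|^2$ at $t=0$ by
\eqref{eq:Psi0}, and equal to $\|h\|^2$ at $t_*$. Therefore $\dot Q(W)<0$.

Let $\mathcal V(\xi)$ be the volume of $(f+\xi)/|f+\xi|$, for fields $\xi$
orthogonal to $f$. The immersions $f_t$ form a curve of critical points of
$\mathcal V$, so their velocity $\eta$ at $t_*$ lies in the kernel of
$\mathcal V''(0)$. At a critical point the Hessian does not depend on the chart,
and $W$ also lies in the kernel. Hence $\mathcal V'''(0)(W,W,\eta)$ is a positive
multiple of $\dot Q(W)$, and it is nonzero.

Suppose that $W$ were integrable. After reparametrization there would be a curve
$\xi(\tau)$ of critical points with $\xi(0)=0$ and $\xi'(0)=W$. Differentiating
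$\mathcal V'(\xi(\tau))\eta=0$ twice at $\tau=0$ would give
$\mathcal V'''(0)(W,W,\eta)=0$, a contradiction. The bound on $C$ follows from
$t_*\le t_1$.
\end{proof}

\appendix
\section{Inertia of the Jacobi matrices}\label{app:inertia}

We keep the notation of Section~\ref{sec:index}.

\subsection{A recurrence and two inequalities}

Fix $b$, and hence $N$ and $\mu\ge1$. For non-resonant $n$ put
$\gamma_n=G(n)/(2\mu-1)$. From \eqref{eq:G},
\begin{equation}\label{eq:G1}
 G(1)=\frac1{\kappa+1}-\frac{2N}{\kappa^2-1}=\frac{2\mu-1}{\kappa^2-1},
 \qquad\gamma_1=\frac1{\kappa^2-1}.
\end{equation}

\begin{lemma}\label{lem:recurrence}
Let $n\ge2$ be even and $M=n+2\mu-1$. Then
\begin{equation}\label{eq:recurrence}
 (n+1)(M+1)\bigl\{(\kappa^2-(n+1)^2)\gamma_{n+1}-1\bigr\}
 =nM\bigl\{(\kappa^2-M^2)\gamma_{n-1}-1\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We use creative telescoping \cite{PWZ}. Put
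\[
 \omega(i)=(n-1-2i)(n-1-2i+\kappa),\qquad
 \pi(i)=2(n+1)(n+\mu)+(2N-3n-1)i .
\]
For $0\le i\le N$ we have $\omega(i)\ne0$, and \eqref{eq:G} gives
\begin{equation}\label{eq:ratios}
\begin{aligned}
 t_{i+1}(n+1)&=\frac{4(\mu+i)(n+1-i)(N-i)}{(2\mu+i)\,\omega(i)}\,t_i(n+1),\\
 n\,t_i(n-1)&=\frac{(n+1+\kappa)(n+1-i)(n-i)}{\omega(i)}\,t_i(n+1).
\end{aligned}
\end{equation}
We need two polynomial identities in $i$:
\begin{align}
 (n+1)(M+1)(\kappa-n-1)-(2\mu+i-1)\pi(i)&=(n+1-i)\,\pi(i+M+1),\label{eq:id1}\\
 \pi(i+M+1)\,\omega(i)+4(\mu+i)(N-i)\,\pi(i+1)&=M(\kappa^2-M^2)(n-i).\label{eq:id2}
\end{align}
Since $\pi(n+1)=(n+1)(\kappa-n-1)$, the first term of \eqref{eq:id1} is
$(M+1)\pi(n+1)$. In this form \eqref{eq:id1} holds for every polynomial $\pi$ of
degree at most one.

In \eqref{eq:id2} the cubic terms cancel, so it suffices to compare the two sides
at three points. They agree at $i=N$, $i=-\mu$ and $i=(n-1)/2$, because
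\[
\begin{aligned}
 \pi(N+M+1)&=(N-n)(\kappa+M),&\omega(N)&=-M(\kappa-M),\\
 \pi(n+\mu)&=(n+\mu)(\kappa-M),&\omega(-\mu)&=M(\kappa+M),\\
 \pi\bigl(\tfrac{n+1}2\bigr)&=\tfrac{n+1}2(\kappa+M),&\qquad
 4\bigl(\mu+\tfrac{n-1}2\bigr)\bigl(N-\tfrac{n-1}2\bigr)&=M(\kappa-M).
\end{aligned}
\]

Now set $S_i=(n+1+\kappa)(2\mu+i-1)\pi(i)\,t_i(n+1)$. Equations
\eqref{eq:ratios}--\eqref{eq:id2} give
\[
 (n+1)(M+1)(\kappa^2-(n+1)^2)\,t_i(n+1)-nM(\kappa^2-M^2)\,t_i(n-1)=S_i-S_{i+1}.
\]
We sum over $0\le i\le N$. Since $S_{N+1}=0$ and
\[
 S_0=(2\mu-1)(2n+2\mu)=(2\mu-1)\{(n+1)(M+1)-nM\},
\]
the result is \eqref{eq:recurrence}.
\end{proof}

The excluded value $\mu=\frac12$ corresponds to $m=2$ and $b=0$. There the same
computation gives $G(n)=0$ for odd $n<2k$, which is a case of an identity of Din
\cite{Din}. For $m\ge3$ it is replaced by the following inequalities.

\begin{lemma}\label{lem:bounds}
Let $(a,b)$ be a non-resonant mode with $a\ge2$.
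\begin{enumerate}
\item[\textup{(i)}] If $b=0$, then $\rho\,G(a)>1$.
\item[\textup{(ii)}] If $b=2$, then
$\sigma G(a-2)\le1-\dfrac{m(m+2)}{\kappa^2-1}$, with equality for $a=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{eq:recurrence} as $\mathcal L_n(\gamma_{n+1})=\mathcal R_n(\gamma_{n-1})$.
For even $n$ with $2\le n\le2N$ we have $n+1<\kappa$ and $M<\kappa$. In this range
$\mathcal L_n$ and $\mathcal R_n$ are strictly increasing affine functions.

(i) Here $N=k$ and $2\mu=m-1$. Put $\ell_n=(4\lambda+(m-2)\lambda_n)^{-1}$, so that
$\rho\,G(a)=\gamma_a/\ell_a$ and $\gamma_1=\ell_1$. Substituting
$\kappa^2=4\lambda+(m-1)^2$, we obtain
\[
 \mathcal L_n(\ell_{n+1})=-(m-1)\lambda_n\lambda_{n+1}\ell_{n+1},\qquad
 \mathcal R_n(\ell_{n-1})=-(m-1)\lambda_n\lambda_{n-1}\ell_{n-1}.
\]
The sequence $\lambda_n\ell_n$ is strictly increasing. Thus
$\gamma_{n-1}\ge\ell_{n-1}$ implies
\[
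 \mathcal L_n(\ell_{n+1})<\mathcal R_n(\ell_{n-1})\le\mathcal R_n(\gamma_{n-1})
 =\mathcal L_n(\gamma_{n+1}),
\]
and hence $\gamma_{n+1}>\ell_{n+1}$. This proves (i) for odd $a$ with
$3\le a\le2k+1$. If $a>2k$, then $L_{a,0}$ is positive definite. The
Cauchy--Schwarz inequality and \eqref{eq:Lee} then give
$G(a)\ge1/\lambda_a>1/\rho$.

(ii) Here $2\mu=m+3$, so $\sigma G(n)=4(\lambda-m)\gamma_n$. By \eqref{eq:G1},
\[
 4(\lambda-m)\gamma_1=1-\frac{m(m+2)}{\kappa^2-1}.
\]
It remains to show $\gamma_n\le\gamma_1$. We have
\[
 \mathcal L_n(\gamma_1)=-\gamma_1\,n(M+1)(n+1)(n+2),\qquad
 \mathcal R_n(\gamma_1)=-\gamma_1\,n(M+1)M(M-1).
\]
Since $M\ge n+5$, we get $\mathcal R_n(\gamma_1)<\mathcal L_n(\gamma_1)$. By
induction, $\gamma_n\le\gamma_1$ for all odd $n\le2N+1$.

For $n\ge2N+1$, the term $t_i(n)$ is a positive constant times
\[
 \frac1{n-2i}\prod_{j<i}\frac{n-j}{n-2j}\prod_{j\le i}\frac1{n-2j+\kappa}.
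\]
Each factor is positive and non-increasing in $n$. Hence
$\gamma_n\le\gamma_{2N+1}\le\gamma_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inertia}}

For $b=1$ and $b\ge3$, Proposition~\ref{prop:matrices} shows that $Q_{a,b}$ and
$L_{a,b}$ have the same negative index and nullity. For $b=0$ and $b=2$ we must
study $L_{a,b}-c\,ee^*$, with $c=\rho$ and $c=\sigma$ respectively.

Suppose first that the mode is resonant, and let $v$ span the kernel of $L_{a,b}$.
Since $(v,e)\ne0$, we have $E_{a,b}=e^\perp\oplus\C v$. This splitting is
orthogonal for $L_{a,b}-c\,ee^*$. On $e^\perp$ the form is nondegenerate with
negative index $\nu_-(L_{a,b})$, and on $\C v$ it is negative. So
$L_{a,b}-c\,ee^*$ is nondegenerate with negative index $\nu_-(L_{a,b})+1$.

Suppose next that the mode is not resonant. Eliminating either diagonal block of
a bordered matrix gives
\[
 (L_{a,b}-c\,ee^*)\oplus(1/c)\simeq
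 \begin{pmatrix}L_{a,b}&e\\e^*&1/c\end{pmatrix}
 \simeq L_{a,b}\oplus\bigl(1/c-G(n)\bigr).
\]
By Lemma~\ref{lem:bounds}, the last entry is negative for $b=0$ and positive for
$b=2$.

Thus for $b=0$ the form $L_{a,0}-\rho\,ee^*$ is always nondegenerate with negative
index $\nu_-(L_{a,0})+1$. The summand $(-1)$ in Proposition~\ref{prop:matrices}
accounts for the extra negative direction. For $b=2$ the form $Q_{a,2}$ is always
nondegenerate, and it gains a negative direction exactly in the resonant modes.
\qed

\end{document}
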